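\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\bf How do (random) trees grow?\\ \large A universal diffusion limit for leaf growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caraceni, Curien and Stephenson conjectured that the Luczak--Winkler chain, which grows uniform binary trees one cherry at a time, has a diffusion limit. We prove this, and show that the limit depends neither on the family of trees nor on the growth rule. Consider any Markov chain that grows size-conditioned critical Galton--Watson trees of finite variance by adding leaves, and that locates the new leaves by walking from the root and reading subtree sizes. With no regularity assumption on its transition probabilities, the chain converges to the growing Brownian tree of Curien, Fleurat and Twigt. Its leaf-growth measure also has a universal limit, and concentrates on $n^{3(2-\sqrt3)+o(1)}$ vertices. Finally, a dimension drop occurs for every way of adding leaves: their position has mean entropy at most $(\frac32-\frac2\pi+o(1))\log n$.
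\end{abstract}

\section{Introduction}

Large conditioned Galton--Watson trees of finite variance all resemble the Brownian Continuum Random Tree (CRT) of Aldous \cite{Ald93}. Many of them can also be grown by adding leaves, in such a way that the tree has exactly the right law at every size. This was discovered by Luczak and Winkler \cite{LW04} and has been applied to random graphs and planar maps \cite{LPS08,CS20,CS23}. In this paper we ask whether the growth is as universal as the trees.

For binary trees the growth rule is explicit \cite{CS20}. Caraceni, Curien and Stephenson \cite{CCS} analysed one step of the resulting chain, and conjectured in their Section~5 that the whole chain converges to a non-trivial Markov process of real trees preserving the CRT. Already for ternary trees, the linear equations imposed by the marginals do not determine the rule, and \cite{LW04} obtains one from a non-explicit flow argument. We shall treat all such rules at once.

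\paragraph{Building schemes.}
Let $\xi$ be an offspring distribution with mean $1$ and variance $\sigma^2\in(0,\infty)$, and let $d$ be the greatest common divisor of its support. Our discrete trees are finite plane trees with out-degrees in the support of $\xi$. The \textbf{size} $|t|$ of a tree is its number of edges divided by $d$. We assume $\xi(d)>0$, so that all sizes occur, and write $\tau_n$ for a $\xi$-Galton--Watson tree conditioned to have size $n$. When $\xi$ is supported by $\{0,d\}$, this is a uniform $d$-ary tree with $n$ internal vertices.

A \emph{building scheme} is a Markov chain $(T_n)_{n\geq0}$ such that $T_n$ has the law of $\tau_n$, and $T_{n+1}$ is obtained by inserting $d$ new leaves among the children of a vertex $L_n$ of $T_n$. The \emph{leaf-growth measure} $\nu_n$ is the conditional law of $L_n$ given $T_n$.

The scheme is \emph{top-down} if each step is performed by a walker started at the root. At each vertex the walker reads the sizes of the subtrees of the children. It then either moves to a child, or stops and inserts the leaves. Its probabilities may depend arbitrarily on everything it has read and done during this walk. The \emph{recursive} schemes of \cite{LW04} are those in which they depend only on the sizes read at the current vertex.

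Building schemes do not exist for every $\xi$ \cite{Jan06}. They do exist when $(\xi(kd))_{k\geq0}$ is log-concave without internal zeros \cite[Theorem~2]{Fle24}, which covers uniform $d$-ary, plane, Cayley and Motzkin trees. As soon as one building scheme exists, so does a top-down one (Section~\ref{sec:topdown}).

\paragraph{The diffusion limit.}
Let $C_n$ be the contour function of $T_n$, defined on $[0,2dn]$ and extended by zero, and set
\[
\ee^N_t(u)=\frac{\sigma}{2\sqrt{dN}}\,C_{\lfloor Nt\rfloor}(2dNu),\qquad t,u\geq0 .
\]
For fixed $t$, Aldous' theorem \cite{Ald93,LG05} states that $\ee^N_t$ converges in distribution, for the uniform norm, to a Brownian excursion of duration $t$. Our main result is its dynamical version.

\begin{thm}[Universal diffusion limit]\label{thm:main}
There is a continuous random field $(\ee_t(u))_{t,u\geq0}$ such that, for every $\xi$ as above and every top-down building scheme,
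\[
\big(\ee^N_t(u)\big)_{t,u\geq0}\xrightarrow[N\to\infty]{(d)}\big(\ee_t(u)\big)_{t,u\geq0}
\]
uniformly on compact sets. Let $\T_t$ be the rooted measured real tree coded by $\ee_t$. Giving mass $1/(dN)$ to each edge, we have
\[
\Big(\frac{\sigma}{2\sqrt{dN}}\cdot T_{\lfloor Nt\rfloor}\Big)_{t\geq0}\xrightarrow[N\to\infty]{(d)}(\T_t)_{t\geq0}
\]
locally uniformly for the Gromov--Hausdorff--Prokhorov distance. The trees $\T_t$ are nested Brownian CRTs of mass $t$. Once they are scaled to unit mass, $(\T_{\exp(s)})_{s\in\R}$ is a continuous, stationary and mixing Markov process.
\end{thm}

For binary trees this proves the conjecture of \cite{CCS}. The limit is the locally largest growth of the CRT constructed by Curien, Fleurat and Twigt \cite{CFT25}, see Remark~\ref{rem:CFT}. Universality even holds tree by tree: the final tree determines the history, whichever scheme produced it.

\begin{cor}\label{cor:history}
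Take two top-down building schemes for the same $\xi$. For each $N$, couple $(T_n)_{n\leq N}$ and $(T'_n)_{n\leq N}$ in any way such that $T_N=T'_N$, and view all these trees as sets of edges of $T_N$. Then $N^{-1}\max_{n\leq N}\#(T_n\triangle T'_n)\to0$ in probability.
\end{cor}

\paragraph{Fractal properties.}
Theorems 1.1 and 1.3 of \cite{CCS} give the typical mass and the scaling limit of $\nu_n$ for the binary chain. The limit is a measure $\nu_\T$ of dimension $6(2-\sqrt3)$ on the CRT $\T$. Both results turn out to be universal.

\begin{thm}\label{thm:measure}
For every $\xi$ as above and every top-down building scheme,
\[
\Big(\frac{\sigma}{2\sqrt{dn}}\cdot T_n,\nu_n\Big)\xrightarrow[n\to\infty]{(d)}(\T,\nu_\T)
\]
for the Gromov--Hausdorff--Prokhorov topology, and
\[
\frac{-\log\nu_n(L_n)}{\log n}\xrightarrow[n\to\infty]{L^1}\gamma:=3(2-\sqrt3)\approx0.804 .
\]
\end{thm}

One might hope to spread the new leaves more evenly by using the whole shape of the tree. Our last theorem limits what can be gained. Write $H(\nu)=-\sum_v\nu(v)\log\nu(v)$, so that the uniform measure on $T_n$ has entropy $(1+o(1))\log n$.

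\begin{thm}[The dimension drop is unavoidable]\label{thm:drop}
For every $\xi$ as above and every building scheme, top-down or not,
\[
\limsup_{n\to\infty}\frac{\E[H(\nu_n)]}{\log n}\leq\frac32-\frac2\pi\approx0.863 .
\]
\end{thm}

\paragraph{Rigidity.}
The key to Theorems~\ref{thm:main} and~\ref{thm:measure} is that the marginals force the rule wherever it matters. At a vertex where two subtrees carry fractions $y$ and $1-y$ of the mass, the walker must enter the first with probability close to
\[
\cc(y)=y^2(3-2y),
\]
the ``best-of-three'' function of \cite{CCS}. Such a vertex may carry other, small subtrees, and they are the reason why the rule is not unique. However, a small subtree can only grow. The probability that it changes in one step is therefore controlled by a difference of static probabilities, which is $o(n^{-3/2})$ under a second moment assumption alone. The flux of probability that we must determine has order $n^{-3/2}$. Thus the small subtrees are frozen, and what remains is a one-dimensional conservation law with a unique solution.

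\paragraph{Relation to earlier work.}
The limiting tree process and the flow \eqref{eq:phi} below are due to \cite{CFT25}. That paper announces a companion work proving Gromov--Hausdorff convergence for the Luczak--Winkler algorithm, and mentions its generalisation in \cite{Fle24}. To our knowledge this work has not appeared. Our proofs use no result of \cite{CFT25}. Uniqueness in one-dimensional situations was observed in \cite{CS20} for binary trees and in \cite{CFT25} in the continuum. Scaling limits have been proved for two other growth procedures of binary trees, with different limits \cite{CCFT26,CM26}.

\section{Building schemes for Galton--Watson trees: rigidity}

We write $\Delta f(n)=f(n+1)-f(n)$ and $\pp(y)=(y(1-y))^{-3/2}$. The letter $K$ denotes constants depending only on $\xi$. The elementary integrals that we need are collected in Appendix~A.

\subsection{Top-down schemes}\label{sec:topdown}

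The \emph{profile} of a vertex is the list $x=(x_1,\dots,x_k)$ of the sizes of the subtrees of its children. Its size is $|x|=k/d+\sum_ix_i$. Let $z_j(n)$ be the probability that $j$ independent Galton--Watson trees have total size $n$, and put $z=z_1$. The profile $X_n$ of the root of $\tau_n$ has law
\begin{equation}\label{eq:profile}
\pr(X_n=x)=\frac{\xi(k)\prod_iz(x_i)}{z(n)},\qquad|x|=n,
\end{equation}
and given $X_n=x$ the subtrees are independent copies of $\tau_{x_1},\dots,\tau_{x_k}$.

A \emph{move} either adds $1$ to an entry of a profile, or inserts $d$ zeros at specified places. Insertions are allowed only if $\xi(k+d)>0$. A \emph{local rule of size $n$} chooses a random move for each profile $x$ of size $n$. We write $p_i(x)$ for the probability of increasing $x_i$, and $p_0(x)$ for the total probability of an insertion. The rule is \emph{admissible} if it turns $X_n$ into $X_{n+1}$ in law.

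Formally, a \emph{top-down step of size $n$} consists of a local rule of size $n$ and, for each $x$ and each $i\geq1$ with $p_i(x)>0$, a top-down step of size $x_i$. The latter is applied to the $i$th subtree when this subtree is chosen, and is called a \emph{continuation}. A step is \emph{exact} if it turns $\tau_n$ into $\tau_{n+1}$ in law. A top-down building scheme applies an exact step at each time, using fresh randomness.

\begin{lem}\label{lem:exact}
A top-down step is exact if and only if its local rule is admissible and all its continuations are exact.
\end{lem}

\begin{proof}
Apply the step to $\tau_n$. The probability of obtaining the tree with root profile $x'$ and subtrees $t^1,\dots,t^k$ is
\[
\Big(a_0+\sum_{i=1}^ka_i\,g_i(t^i)\Big)\prod_{i=1}^k\pr(\tau_{x'_i}=t^i).
\]
Here $a_0$ is the probability of reaching $x'$ by an insertion, and $a_i$ that of reaching it by increasing the $i$th entry. When $a_i>0$, the function $g_i$ is the density of the output of the corresponding continuation with respect to the law of $\tau_{x'_i}$. The step is exact if and only if the bracket always equals $\pr(X_{n+1}=x')$. A sum of functions of separate variables is constant only if each of them is. So this means that $g_i\equiv1$ whenever $a_i>0$, and that $\sum_{i\geq0}a_i=\pr(X_{n+1}=x')$.
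\end{proof}

Any building scheme gives admissible rules of all sizes: take the law of the move seen at the root, given the root profile. By the lemma, applying these rules recursively gives a top-down building scheme.

In a top-down scheme, we use such a recursive scheme as the continuation wherever $p_i(x)=0$. This does not change the chain, and it has the following effect.
\begin{quote}
$(\star)$ Every vertex $v$ of $T_n$ carries an admissible local rule, determined by the path to $v$ and the profiles of its strict ancestors. These data determine the size $b$ of the subtree of $v$, and conditionally on them this subtree has the law of $\tau_b$.
\end{quote}

\subsection{Local limit estimates}

Let $Q_n(b)$ be the expected number of entries of $X_n$ equal to $b$. Let $V_n(b)$ be the expected number of vertices of $\tau_n$ whose subtree has size $b$. Put $\varrho(n)=z(n+1)/z(n)$ and $\kappa=(2\pi d\sigma^2)^{-1/2}$.

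\begin{lem}\label{lem:llt}
The following hold.
\begin{enumerate}
\item[(i)] $z(n)\sim\kappa n^{-3/2}$, $\ \varrho(n)-1\sim-\frac3{2n}$ and $\Delta\varrho(n)\sim\frac3{2n^2}$.
\item[(ii)] For fixed $i\geq0$ and $j\geq1$, the increments of $n\mapsto z_j(n-i)/z(n)$ are $o(n^{-3/2})$.
\item[(iii)] $Q_n(b)=z(b)f(n-b)/z(n)$ for $b<n$, where $f(m)\sim\sigma^2\kappa m^{-3/2}$ and $\Delta f(m)=O(m^{-5/2})$.
\item[(iv)] $V_n(b)=z(b)u_0(n-b)/z(n)$ for $b\leq n$, where $u_0(m)\sim d\kappa m^{-1/2}$ and $\Delta u_0(m)\sim-u_0(m)/(2m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi(\theta)=\sum_k\xi(k)\mathrm e^{\mathrm ik\theta/d}$ and $\psi(\theta)=\varphi(\theta)^d\mathrm e^{-\mathrm i\theta}$. Then $\psi(\theta)=1-\frac{\sigma^2}{2d}\theta^2+o(\theta^2)$, and $|\psi(\theta)|\leq\mathrm e^{-\theta^2/K}$ on $[-\pi,\pi]$ because $\xi(0)\xi(d)>0$. For a continuous function $q$, write $[q](m)=\frac1{2\pi}\int_{-\pi}^\pi\psi^mq$. Note that $\Delta[q]=[(\psi-1)q]$. If $q(\theta)=a\theta^r+o(\theta^r)$ at zero, dominated convergence gives
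\begin{equation}\label{eq:fourier}
m^{(r+1)/2}\,[q](m)\longrightarrow\frac a{2\pi}\int_\R\theta^r\mathrm e^{-\sigma^2\theta^2/(2d)}\,\dd\theta ,
\end{equation}
and the limit vanishes when $r$ is odd. In particular, if $q(0)\neq0$ then $[q]$, $\Delta[q]$ and $\Delta^2[q]$ are asymptotic to $q(0)d\kappa m^{-1/2}$ and to its first two derivatives.

The probability that $dm+j$ independent variables of law $\xi$ sum to $dm$ is $u_j(m):=[\varphi^j](m)$. By the cycle lemma, $z_j(m)=\frac j{dm+j}u_j(m)$. Hence $z$, $\Delta z$ and $\Delta^2z$ are asymptotic to $\kappa m^{-3/2}$ and to its first two derivatives. This gives (i), since
\[
\Delta\varrho(m)=\frac{z(m)\Delta^2z(m)-(\Delta z(m))^2}{z(m)z(m+1)} .
\]

For (ii), let $g(n)=z_j(n-i)-jz(n)$, so that
\[
g(n)=\frac j{d(n-i)+j}\,[\varphi^j-\psi^i\varphi](n-i)+\Big(\frac j{d(n-i)+j}-\frac j{dn+1}\Big)u_1(n).
\]
We have $\varphi^j-\psi^i\varphi=a\theta+o(\theta)$ for some $a$. By \eqref{eq:fourier} with $r=1$ and $r=3$, the first term is $o(n^{-2})$ with increments $o(n^{-3})$. The second is $O(n^{-5/2})$ with increments $O(n^{-7/2})$. Therefore $\Delta(g/z)=o(n^{-3/2})$.

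By \eqref{eq:profile}, the formula in (iii) holds with $f(m)=\sum_kk\,\xi(k)z_{k-1}(m-k/d)$. For $m\geq2$ the cycle lemma turns this into
\[
f(m)=\frac{[q](m-1)}{dm-1},\qquad q(\theta)=\varphi(\theta)^{d-1}\sum_kk(k-1)\xi(k)\mathrm e^{\mathrm i\theta(k/d-1)} ,
\]
where $q$ is continuous and $q(0)=\sigma^2$.

For (iv), remove the subtree of a marked vertex. What remains is a tree of size $m=n-b$ with a marked leaf. Read its out-degrees cyclically in depth-first order, starting from that leaf. By the cycle lemma, the other out-degrees form an arbitrary sequence of length $dm$ with sum $dm$. The total weight of these sequences is $u_0(m)$.
\end{proof}

In particular,
\begin{equation}\label{eq:Q}
Q_n(b)\leq K\big((b+1)\wedge(n-b)\big)^{-3/2},\qquad n^{3/2}Q_n(b)=\sigma^2\kappa\,\pp(b/n)+o(1),
\end{equation}
the second estimate being uniform for $b/n$ in compact subsets of $(0,1)$.

\subsection{Every admissible rule plays best of three}

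Define the \emph{defect} of a local rule at a profile $x$ of positive size by
\[
D(x)=p_0(x)+\sum_{i\geq1}\big|p_i(x)-\cc(x_i/|x|)\big| .
\]

\begin{thm}[Rigidity]\label{thm:rigid}
Uniformly over admissible rules of size $n$, we have $\E[D(X_n)]=o(n^{-1/2})$.
\end{thm}

This is the precision that we need, because the walker makes about $\sqrt n$ decisions. All estimates in this subsection are uniform over admissible rules. We first bound the probability of choosing a small subtree. Let
\[
\Phi_n(b)=\E\Big[\sum_{i\geq1}p_i(X_n)\mathbf 1_{X_{n,i}=b}\Big]\quad(b\geq0),\qquad\Phi_n(-1)=d\,\E[p_0(X_n)].
\]

\begin{lem}\label{lem:flux}
For $-1\leq b\leq n/2$ we have $\Phi_n(b)\leq Kn^{-1}(b+2)^{-1/2}$.
\end{lem}

\begin{proof}
Admissibility gives $Q_{n+1}(j)-Q_n(j)=\Phi_n(j-1)-\Phi_n(j)$ for $j\geq0$. By Lemma~\ref{lem:llt}(i) and (iii), the left-hand side is at most $Kz(j)/n$ in absolute value for $j\leq n/2$. Sum over $b<j\leq n/2$, and use $\Phi_n(\lfloor n/2\rfloor)\leq Q_n(\lfloor n/2\rfloor)\leq Kn^{-3/2}$.
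\end{proof}

A \emph{pattern} $\alpha$ is a profile in which two entries have been replaced by blanks. We write $\alpha[a,b]$ for the profile obtained by filling them with $a$ and $b$. The \emph{size} of $\alpha$ is $|\alpha[0,0]|$, which exceeds each of its entries. If $\alpha$ has length $k$, its \emph{weight} is $w(\alpha)=\xi(k)\prod z(x_i)$, with the product taken over the non-blank entries. Since $\sum_nz(n)=1$,
\begin{equation}\label{eq:weights}
\sum_\alpha w(\alpha)=\sum_k\binom k2\xi(k)=\frac{\sigma^2}2 .
\end{equation}

\begin{lem}\label{lem:pattern}
Fix a pattern $\alpha$ and $\veps>0$. Consider the profiles of size $n$ obtained by filling $\alpha$, with a given blank equal to $a\in[\veps n,(1-\veps)n]$. The probability of increasing that blank is $\cc(a/n)+o(1)$, uniformly in $a$.
\end{lem}

\begin{proof}
We treat the first blank, the second being identical. Let $R$ be the size of $\alpha$, and let $E=\{\alpha[a,b]:a,b>R\}$.

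\medskip\noindent\textbf{The pattern is frozen.} We claim that the move applied to $X_n$ enters or leaves $E$ with probability $o(n^{-3/2})$. Let $s(x)$ be the second largest entry of $x$, and let $r(x)$ be $|x|$ minus the two largest entries. Missing entries count as zero. No move decreases $r$ or $s$. Hence no move enters any of the sets
\[
A_1=\{r\leq R\},\qquad A_2=\{r\leq R-1\},\qquad A_3=\{r\leq R,\ s\leq R\},
\]
and the probability of leaving $A_l$ is exactly $\pr(X_n\in A_l)-\pr(X_{n+1}\in A_l)$.

Let $R'\leq R$, and let $n$ be large. In $\{r\leq R',s\leq R\}$ exactly one entry exceeds $R$, and there are finitely many possibilities for the rest of the profile. The probability of this set is thus a fixed finite linear combination of ratios $z(n-i)/z(n)$. The set $\{r\leq R',s>R\}$ is the disjoint union of the sets $\{\alpha'[a,b]:a,b>R\}$ over the finitely many patterns $\alpha'$ of size $i\leq R'$. Each of these has probability
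\[
\frac{w(\alpha')}{z(n)}\Big(z_2(n-i)-2\sum_{b\leq R}z(b)z(n-i-b)\Big).
\]
By Lemma~\ref{lem:llt}(ii), each $A_l$ is left with probability $o(n^{-3/2})$.

A move from $E$ either increases a blank and stays in $E$, or increases $r$ and leaves $A_1$. Now consider a move from $x$ to $x'\in E$ which leaves neither $A_2$ nor $A_3$. Then $r(x)=R$ and $s(x)>R$, so $x=\alpha'[a,b]$ with $a,b>R$ and $\alpha'$ of size $R$. Since $r$ is unchanged, the move increases a blank. Hence $\alpha'=\alpha$ and $x\in E$. This proves the claim.

\medskip\noindent\textbf{The conservation law.} Let $G_n(a)$ be the probability that $X_n$ lies in $E$ and has first blank at most $a$. Let $b=n-R-a$, and let $p$ be the probability in the statement. By the claim,
\begin{equation}\label{eq:conservation}
G_n(a)-G_{n+1}(a)=p\cdot\pr(X_n=\alpha[a,b])+o(n^{-3/2}).
\end{equation}
By \eqref{eq:profile}, the left-hand side equals
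\[
w(\alpha)\sum_{j=R+1}^az(j)\,\frac{z(n-R-j)}{z(n+1)}\,\big(\varrho(n)-\varrho(n-R-j)\big).
\]
Lemma~\ref{lem:llt}(i) gives $\varrho(n)-\varrho(n-i)\sim\frac{3i}{2n(n-i)}$ uniformly for $1\leq i\leq(1-\veps/2)n$. In particular the $j$th term is $O(j^{-1/2}n^{-2})$, and we can compare with a Riemann sum:
\[
\frac{n^{3/2}}{w(\alpha)\kappa}\big(G_n(a)-G_{n+1}(a)\big)=\int_0^{a/n}\frac32\,y^{-1/2}(1-y)^{-5/2}\,\dd y+o(1)=\cc(a/n)\,\pp(a/n)+o(1).
\]
Since $\pr(X_n=\alpha[a,b])=w(\alpha)\kappa n^{-3/2}(\pp(a/n)+o(1))$, the lemma follows from \eqref{eq:conservation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix $\veps\in(0,1/2)$. Call an entry of $X_n$ \emph{small} if it is less than $\veps n$, \emph{large} if it exceeds $(1-\veps)n$, and \emph{medium} otherwise. If there is a large entry $X_{n,i}$, all the others are small, so $1-p_i=p_0+\sum_{j\text{ small}}p_j$. Thus Lemma~\ref{lem:flux} and \eqref{eq:Q} give, for $n\geq1/\veps$,
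\begin{equation}\label{eq:ends}
\E\Big[p_0+\sum_{i\text{ small}}\Big(p_i+\frac{X_{n,i}}n\Big)+\sum_{i\text{ large}}\Big((1-p_i)+\frac{n-X_{n,i}}n\Big)\Big]\leq K\sqrt{\frac\veps n}.
\end{equation}
We have $\cc(y)\leq3y$ and $1-\cc(y)\leq3(1-y)$. So insertions, small entries and large entries contribute at most $K\sqrt{\veps/n}$ to $\E[D(X_n)]$.

Put $\ell=\kappa\int_\veps^{1-\veps}\pp$. By \eqref{eq:Q}, the expected number of medium entries is $(\sigma^2\ell+o(1))n^{-1/2}$. Fix a finite set $\mathcal A$ of patterns. For large $n$, a profile with a medium entry fills at most one of them. The expected number of medium entries in such profiles is
\[
\Big(2\ell\sum_{\alpha\in\mathcal A}w(\alpha)+o(1)\Big)n^{-1/2},
\]
and by Lemma~\ref{lem:pattern} they contribute $o(n^{-1/2})$. Every other medium entry contributes at most $1$. Hence
\[
\limsup_{n\to\infty}\sqrt n\,\E[D(X_n)]\leq K\sqrt\veps+\ell\Big(\sigma^2-2\sum_{\alpha\in\mathcal A}w(\alpha)\Big).
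\]
Let $\mathcal A$ exhaust the patterns, use \eqref{eq:weights}, and then let $\veps\to0$.
\end{proof}

Consider now a top-down scheme. Write $T_n(v)$ for the subtree of descendants of $v$ in $T_n$, and $m_n(v)$ for its size, with $m_n(v)=0$ before $v$ is born. Let $\mathcal D_n(\veps)$ be the sum of the defects at the vertices of $T_n$ with $m_n(v)\geq\veps n$. Lemma~\ref{lem:llt}(iv) gives $\sum_{b\geq\veps n}V_n(b)=O(\sqrt n)$. So $(\star)$ and Theorem~\ref{thm:rigid} yield
\begin{equation}\label{eq:total}
\E[\mathcal D_n(\veps)]\xrightarrow[n\to\infty]{}0\qquad\text{for every }\veps>0.
\end{equation}

\begin{cor}\label{cor:fluid}
For $\veps>0$, let
\[
\mathcal E_N(\veps)=\frac1N\max\Big|m_N(w)-m_n(w)-\sum_{k=n}^{N-1}\cc\Big(\frac{m_k(w)}{m_k(v)}\Big)\Delta m_k(v)\Big| ,
\]
where the maximum is over all $v\in T_N$, all children $w$ of $v$ in $T_N$, and all $n\leq N$ with $m_n(v)\geq\veps N$. Then $\mathcal E_N(\veps)\to0$ in probability.
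\end{cor}

\begin{proof}
Number the $dN$ non-root vertices in order of birth, breaking ties from left to right. Fix a number, and let $w$ be the corresponding vertex and $v$ its parent. Put
\[
Y_k=\mathbf 1_{w\in T_k,\ m_k(v)\geq\veps N}\Big(\Delta m_k(w)-\cc\Big(\frac{m_k(w)}{m_k(v)}\Big)\Delta m_k(v)\Big).
\]
The bracket vanishes when $w\notin T_k$, because $\cc(0)=0$. So the quantity to bound is $\sum_{k=n}^{N-1}Y_k$. We have $|Y_k|\leq1$. The increments $\Delta m_k(v)$ and $\Delta m_k(w)$ indicate that the walker visits $v$ and $w$. Hence the conditional mean of $Y_k$ given the past is at most $\mathcal D_k(\veps)$ in absolute value. This bound does not depend on $w$, and its sum over $1\leq k<N$ has mean $o(N)$ by \eqref{eq:total}. By Azuma's inequality and a union bound over $w$ and $n$, all the martingale parts are at most $N^{2/3}$ with high probability.
\end{proof}

\section{The growing Brownian CRT}

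\subsection{Notation for the excursion}

Let $\ee$ be a Brownian excursion of duration $1$, let $\T$ be the tree that it codes, and let $\mu$ be the projection of Lebesgue measure on $\T$; see \cite{LG05}. At the time of a local minimum of height $h>0$, two connected components of $\{\ee>h\}$ meet. We call these open intervals \emph{prongs}, and write $I^*$ for the prong paired with $I$. They code the two subtrees above a branchpoint. There are countably many prongs, and any two are nested or disjoint.

Almost surely, the local minima of $\ee$ have distinct heights, and the set $\mathcal L\subset(0,1)$ of times coding leaves has full measure. Two distinct times of $\mathcal L$ lie in paired prongs, namely those at the branchpoint where their ancestral lines separate. This has two consequences.

First, for a finite chain of distinct prongs $I_1\supset\dots\supset I_k=I$, define its \emph{gap} as
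\[
\eta=1-|I|-\sum_{j=1}^k|I_j^*| .
\]
Every time of $\mathcal L\setminus I$ lies in $J^*$ for exactly one prong $J\supseteq I$. So the gap tends to zero as the chain exhausts the prongs containing $I$.

Second, every $u\in\mathcal L$ lies in arbitrarily short prongs. Indeed, the component of $\{\ee>h\}$ containing $u$ shrinks to $u$ as $h\uparrow\ee(u)$, and it always contains another time of $\mathcal L$. Thus, for every finite measure $\lambda$ carried by $\mathcal L$ and every open set $O$,
\begin{equation}\label{eq:cover}
\lambda(O)=\sup\Big\{\sum_{j=1}^k\lambda(I_j):\ I_1,\dots,I_k\text{ disjoint prongs with closures in }O\Big\}.
\end{equation}

The \emph{interval} of a vertex $v\in T_N$ runs from the first to the last contour visit of $v$, with time divided by $2dN$. Its length is $m_N(v)/N$.

\begin{lem}\label{lem:fork}
Suppose that $\ee^N_1\to\ee$ uniformly, and let $I$ be a prong. There are vertices $v_N\in T_N$, with children $w_N$, such that the intervals of $w_N$ and $v_N$ converge to the closures of $I$ and $I\cup I^*$.
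\end{lem}

\begin{proof}
Let $h$ be the level of $I$, and pick $u\in I$ and $u^*\in I^*$. Let $v_N$ be the last common ancestor of the points visited at these times. Its rescaled height tends to $h<\min(\ee(u),\ee(u^*))$. So for large $N$ the two points lie above distinct children $w_N$ and $w_N^*$ of $v_N$. The intervals of these children are disjoint, and eventually contain any given compact subsets of $I$ and $I^*$ respectively. Since local minima have distinct heights, $\ee$ takes values below $h$ arbitrarily close to both ends of $I\cup I^*$. The interval of $v_N$, which contains the other two, therefore eventually lies in any given neighbourhood of the closure of $I\cup I^*$.
\end{proof}

\subsection{The best-of-three flow}

For $a,b>0$, the solution of $\phi'(y)=\cc(\phi(y)/y)$ with $\phi(a+b)=a$ is
\begin{equation}\label{eq:phi}
\phi_{a,b}(y)=\frac y2\Big(1+\frac{(a-b)\sqrt y}{\sqrt{(a-b)^2y+4ab(a+b)}}\Big),\qquad y\geq0 .
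\end{equation}
To check this, note that the equation reads $yY'=Y(1-Y^2)/2$ in terms of $Y=2\phi/y-1$. Since $0\leq\cc\leq1$, the function $\phi_{a,b}$ is $1$-Lipschitz. For a prong $I$ we write $\phi_I=\phi_{|I|,|I^*|}$.

\begin{defn}
A measure $\lambda$ on $[0,1]$ is \emph{balanced} if it is bounded above by Lebesgue measure and $\lambda(I)=\phi_I(\lambda(I\cup I^*))$ for every prong $I$.
\end{defn}

\begin{lem}\label{lem:unique}
For each $t\in[0,1]$ there is at most one balanced measure of total mass $t$.
\end{lem}

\begin{proof}
Let $\lambda$ be such a measure. Take a chain $I_1\supset\dots\supset I_k=I$ with gap $\eta$, and put $I_0=[0,1]$. Since $I_j\cup I_j^*\subset I_{j-1}$ and $\phi_{I_j}$ is $1$-Lipschitz,
\[
\big|\lambda(I_j)-\phi_{I_j}(\lambda(I_{j-1}))\big|\leq|I_{j-1}|-|I_j|-|I_j^*| .
\]
The right-hand sides add up to $\eta$. Using the Lipschitz property again,
\[
\big|\lambda(I)-\phi_{I_k}\circ\dots\circ\phi_{I_1}(t)\big|\leq\eta .
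\]
Letting $\eta\to0$ determines $\lambda(I)$, and then \eqref{eq:cover} determines $\lambda$.
\end{proof}

\subsection{Scaling limit of the chain}

We now prove Theorem~\ref{thm:main}, starting with $t\in[0,1]$. Let $S^N_t\subset[0,1]$ be the set of rescaled times at which the contour of $T_N$ runs along an edge of $T_{\lfloor Nt\rfloor}$. Let $F^N_t(u)$ be the Lebesgue measure of $S^N_t\cap[0,u]$. Then
\begin{equation}\label{eq:timechange}
\ee^N_t(F^N_t(u))=\ee^N_1(u)\qquad\text{for }u\in S^N_t .
\end{equation}
When speaking of tightness we interpolate $\ee^N$ and $F^N$ linearly in $t$ between multiples of $1/N$. This changes them uniformly by $o(1)$.

\paragraph{Tightness.}
The interpolated functions $F^N$ are $1$-Lipschitz in each variable, hence tight. For $s\leq t$, the function $\ee^N_s$ is obtained from $\ee^N_t$ by excising excursions of total duration at most $t-s+1/N$. Writing $\omega$ for the modulus of continuity, we get
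\[
\|\ee^N_s-\ee^N_t\|_\infty\leq\omega(\ee^N_t,\,t-s+1/N).
\]
So for $N\geq M$, the modulus of continuity of the whole field at scale $1/M$ is at most a constant times $\max_{k\leq M}\omega(\ee^N_{k/M},2/M)$. Let $\Lambda$ be the $\frac14$-H\"older constant of $\ee$. It has all moments, because $\ee$ is distributed as the norm of a three-dimensional Brownian bridge. Aldous' theorem and Brownian scaling give
\[
\limsup_{N\to\infty}\pr\Big(\max_{k\leq M}\omega(\ee^N_{k/M},2/M)\geq\veps\Big)\leq M\,\pr\big(\Lambda(2/M)^{1/4}\geq\veps\big)\xrightarrow[M\to\infty]{}0 .
\]
Hence $(\ee^N,F^N)$ is tight.

\paragraph{Identification of the limit.}
Take a convergent subsequence. By Skorokhod's representation theorem we may assume that $\ee^N_t(u)\to\ee_t(u)$ and $F^N_t(u)\to F_t(u)$ uniformly, almost surely. The pair $(\ee^N,F^N)$ encodes the nested trees $(T_n)_{n\leq N}$. Passing to a further subsequence, we may thus also assume that $\mathcal E_N(\veps)\to0$ almost surely for all $\veps>0$. The function $\ee=\ee_1$ is a Brownian excursion. Let $\lambda_t$ be the measure with distribution function $F_t$. It has mass $t$, increases with $t$, and is bounded above by Lebesgue measure.

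We show that $\lambda_t$ is balanced. Let $I$ be a prong, and take $v_N,w_N$ from Lemma~\ref{lem:fork}. The part of $S^N_t$ inside the interval of a vertex $v$ has measure $m_{\lfloor Nt\rfloor}(v)/N$. Hence, uniformly in $t$,
\[
\frac{m_{\lfloor Nt\rfloor}(w_N)}N\to a(t):=\lambda_t(I),\qquad\frac{m_{\lfloor Nt\rfloor}(v_N)}N\to y(t):=\lambda_t(I\cup I^*).
\]
Both limits are non-decreasing and $1$-Lipschitz. Suppose that $y(t)>0$. Since $\mathcal E_N(y(t)/2)\to0$,
\[
a(1)-a(s)=\int_s^1\cc\Big(\frac{a(r)}{y(r)}\Big)\dd y(r),\qquad t\leq s\leq1 .
\]
The function $\phi_I\circ y$ solves the same equation with the same terminal value $|I|$. As $\cc$ is Lipschitz and $y\geq y(t)$ on $[t,1]$, Gr\"onwall's lemma gives $a(t)=\phi_I(y(t))$. This equality is trivial when $y(t)=0$. So $\lambda_t$ is balanced, and by Lemma~\ref{lem:unique} it is determined by $\ee$.

Let $S_t$ be the support of $\lambda_t$. Each of its points is a limit of points of $S^N_t$, so \eqref{eq:timechange} gives
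\[
\ee_t(F_t(u))=\ee(u)\qquad\text{for }u\in S_t .
\]
For $t>0$ the function $F_t$ maps $S_t$ onto $[0,t]$, and $\ee_t$ vanishes after time $t$. Thus the whole field is determined by $\ee$. Any two subsequential limits, possibly for different $\xi$ and different schemes, can be coupled so as to share the same $\ee$, and they then coincide. This proves convergence on $[0,1]$ to a universal limit.

For any $N$ and $N'$ we have $\ee^N_t(u)=\sqrt A\,\ee^{N'}_{t/A}(u/A)$, where $A=N'/N$. This extends the convergence to all compact time intervals, and shows that the limit is invariant under Brownian scaling. The convergence of the trees and the continuity of $t\mapsto\T_t$ follow, because a measured real tree depends continuously on its coding function and its duration \cite{ADH14}.

\paragraph{Nesting and the Markov property.}
For $u,u'\in S^N_t$, the distance in $T_N$ between the points coded by $u$ and $u'$ equals the distance in $T_{\lfloor Nt\rfloor}$ between those coded by $F^N_t(u)$ and $F^N_t(u')$. In the limit, for $0<t\leq1$, this identifies $\T_t$ with the projection of $S_t$ on $\T_1$, equipped with the projection of $\lambda_t$.

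The balance condition involves only the masses of the subtrees above branchpoints. It is therefore preserved by isomorphisms of rooted measured trees. By Lemma~\ref{lem:unique}, two copies of $(\T_t)_{t\leq1}$ that are conditionally independent given the isomorphism class of $\T_1$ coincide. In other words, the past is a measurable function of the present. By scaling this holds at every time, so the process is Markov. Scaling also shows that $(\T_{\exp(s)})_{s\in\R}$ is stationary once distances are multiplied by $\mathrm e^{-s/2}$ and masses by $\mathrm e^{-s}$.

\paragraph{Mixing.}
We follow the argument of \cite[Proposition~5.1]{CCS}. By universality we may use the recursive scheme for binary trees. The tree $T_N$ is obtained by grafting trees on the leaves of $T_{\lfloor sN\rfloor}$. Given $T_{\lfloor sN\rfloor}$ and their sizes, these trees are independent and uniform, because the decisions made below them depend only on sizes.

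Let $N\to\infty$ and then $s\to0$. For every $\veps\in(0,1/2)$, with probability tending to one, $\max\ee^N_s$ is smaller than both $\veps$ and $\min_{[\veps,1-\veps]}\ee^N_1$. A single grafted tree then occupies all of $[\veps,1-\veps]$. So the normalised contour of the largest grafted tree is uniformly close to $\ee^N_1$. By Aldous' theorem it is also asymptotically independent of $T_{\lfloor sN\rfloor}$. Hence $\T_1$ and the normalised $\T_s$ converge in law to an independent pair as $s\to0$. Their marginals are fixed, so the covariances of bounded measurable functions of these two trees tend to zero. Since the present determines the past, the stationary process is mixing. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:history}]
By \cite[Theorem~1.1]{DLG06} and scaling, the mass measure of a CRT of any given mass is a universal multiple of its Hausdorff measure with gauge $r^2\log\log(1/r)$. Since $\T_t$ embeds isometrically in $\T_1$, we get $\mu(\T_t)=t$ almost surely, for each $t\leq1$. So $S_t$ has Lebesgue measure at most $t$, and $\lambda_t$ is Lebesgue measure restricted to $S_t$.

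Now take a joint subsequential limit of the two chains, with almost sure convergence. They share $\ee$, hence $S_t$. For each chain, $\mathbf 1_{S^N_t}\to\mathbf 1_{S_t}$ weakly in $L^2[0,1]$. The norms converge, so the convergence is strong. This gives $\#(T_{\lfloor Nt\rfloor}\triangle T'_{\lfloor Nt\rfloor})=o(N)$ for rational $t$. Uniformity follows because each step adds only $d$ edges.
\end{proof}

\begin{rem}\label{rem:CFT}
In the locally largest growth of \cite[Section~1.2]{CFT25}, a CRT of mass $t$ sits inside a CRT of mass $1$, and its mass is divided at each branchpoint according to \eqref{eq:phi}. Indeed $\phi_{a,b}(y)=y\,\mathtt f_{y/(a+b)}(a/(a+b))$ in their notation. Its mass measure is a restriction of $\mu$ by \cite{DLG06}, so it is balanced. By Lemma~\ref{lem:unique}, their process is $(\T_t)$, up to the normalisation of distances.
\end{rem}

\subsection{Scaling limit of the leaf-growth measure}

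The probability measure $\nu_\T$ of \cite[Proposition~3.1]{CCS} has no atoms and is carried by the leaves. Its lift $\nu$ to $\mathcal L$ satisfies
\[
\nu(I)=\prod_{\text{prongs }J\supseteq I}\cc\Big(\frac{|J|}{|J|+|J^*|}\Big)\qquad\text{for every prong }I.
\]

\begin{proof}[Proof of the first part of Theorem~\ref{thm:measure}]
Along subsequences we may assume that, almost surely, $\ee^N_1\to\ee$ and $\mathcal D_N(\veps)\to0$ for all $\veps>0$. Let $I$ be a prong and take $w_N$ from Lemma~\ref{lem:fork}. For a strict ancestor $v$ of $w_N$, let $v'$ be its child towards $w_N$. The mass $\nu_N(T_N(w_N))$ is the product of the probabilities of moving from $v$ to $v'$. For large $N$ it thus differs from
\[
\prod_v\cc\big(m_N(v')/m_N(v)\big)
\]
by at most $\mathcal D_N(|I|/2)$.

Take a chain $I_1\supset\dots\supset I_k=I$ with gap $\eta$. Intervals of vertices are nested or disjoint. So for large $N$, the pairs that Lemma~\ref{lem:fork} associates with $I_1,\dots,I_k$ are distinct pairs $(v,v')$. Their factors converge to the corresponding factors of $\nu(I)$. The remaining factors satisfy
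\[
\sum\Big(1-\cc\Big(\frac{m_N(v')}{m_N(v)}\Big)\Big)\leq\frac3{m_N(w_N)}\sum\big(m_N(v)-m_N(v')\big)\xrightarrow[N\to\infty]{}\frac{3\eta}{|I|}.
\]
Letting the chain exhaust the prongs containing $I$, we obtain $\nu_N(T_N(w_N))\to\nu(I)$.

Lift $\nu_N$ to $[0,1]$ by placing each vertex at its first visit. Disjoint prongs correspond to disjoint subtrees for large $N$. So \eqref{eq:cover} gives $\liminf\nu_N(O)\geq\nu(O)$ for every open set $O$, and $\nu_N\to\nu$ weakly. Together with $\ee^N_1\to\ee$, this implies the Gromov--Hausdorff--Prokhorov convergence.
\end{proof}

\section{Fractal properties of general building schemes}

\subsection{The typical exponent of a top-down scheme}

As in \cite[Section~4.1]{CCS}, we compare the rates at which size and mass are lost along the path of the walker. Apply an admissible rule of size $m\geq1$ to $X_m$. Let $\iota$ be the chosen index, with $\iota=0$ for an insertion. With the convention $X_{m,0}=0$, put
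\[
A=\log\frac{m+1}{X_{m,\iota}+1},\qquad B=-\log p_\iota(X_m).
\]

\begin{lem}\label{lem:moments}
Uniformly over admissible rules, as $m\to\infty$,
\[
\sqrt m\,\E[A]\to\pi\sigma^2\kappa,\qquad\sqrt m\,\E[B]\to\gamma\pi\sigma^2\kappa,\qquad\sqrt m\,\E[A^2+B^2]=O(1).
\]
\end{lem}

\begin{proof}
Let $r\in\{1,2\}$, and classify the entries as in the proof of Theorem~\ref{thm:rigid}, with $m\geq1/\veps$. The function $G(p)=p|\log p|^r$ is continuous on $[0,1]$. So for each $\delta>0$ there is $K_\delta$ such that $|G(p)-G(q)|\leq\delta+K_\delta|p-q|$. The expected number of medium entries is $O(m^{-1/2})$. By Theorem~\ref{thm:rigid} and \eqref{eq:Q}, their contributions to $\sqrt m\,\E[A^r]$ and $\sqrt m\,\E[B^r]$ converge respectively to
\[
\sigma^2\kappa\int_\veps^{1-\veps}|\log y|^r\cc(y)\pp(y)\,\dd y\qquad\text{and}\qquad\sigma^2\kappa\int_\veps^{1-\veps}|\log\cc(y)|^r\cc(y)\pp(y)\,\dd y .
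\]

Next, $G(p)\leq Kp^{3/4}$. By H\"older's inequality, Lemma~\ref{lem:flux} and \eqref{eq:Q}, insertions and small entries contribute to $\E[B^r]$ at most
\[
K\Phi_m(-1)^{3/4}+K\sum_{0\leq b<\veps m}Q_m(b)^{1/4}\Phi_m(b)^{3/4}\leq Km^{-3/4}\sum_{0\leq b<\veps m}(b+1)^{-3/4}\leq K\veps^{1/4}m^{-1/2}.
\]
The same bound holds for $\E[A^r]$, by Lemma~\ref{lem:flux} and the inequality $A^r\leq K(m/(X_{m,\iota}+1))^{1/4}$.

For a large entry we have $G(p_i)\leq K(1-p_i)$, and $A^r\leq K(m-X_{m,i})/m$ if it is chosen. By \eqref{eq:ends}, large entries contribute at most $K\sqrt{\veps/m}$. Now let $\veps\to0$. All four integrals converge, and for $r=1$ their values are given in Appendix~A.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:measure}]
Let $n=M_0>M_1>\cdots$ be the positive sizes of the subtrees visited by the walker on its way to $L_n$. Let $A_k,B_k$ be the variables associated with its decision at size $M_k$. At size zero the walker has no choice, so
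\[
\sum_kA_k=\log(n+1),\qquad\sum_kB_k=-\log\nu_n(L_n).
\]
Let $\E_k$ denote expectation given the first $k$ profiles and decisions. By $(\star)$, Lemma~\ref{lem:moments} applies under $\E_k$ with $m=M_k$. It gives $\E_k[A_k]\geq M_k^{-1/2}/K$, where for bounded sizes we use $A\geq\log(1+1/m)$. Summing,
\begin{equation}\label{eq:clock}
\E\Big[\sum_kM_k^{-1/2}\Big]\leq K\log(n+1).
\end{equation}
Put $U_k=B_k-\gamma A_k$. By the lemma, $\E_k[U_k^2]\leq KM_k^{-1/2}$ and $|\E_k[U_k]|\leq\delta(M_k)M_k^{-1/2}$, where $\delta$ is a bounded deterministic function tending to zero. By \eqref{eq:clock}, the martingale $\sum_k(U_k-\E_k[U_k])$ has second moment $O(\log n)$. Each size is visited at most once, so for every $m_0$,
\[
\E\Big[\sum_k|\E_k[U_k]|\Big]\leq Km_0+K\log(n+1)\sup_{m>m_0}\delta(m).
\]
Hence $\E|\sum_kU_k|=o(\log n)$, as required.
\end{proof}

\subsection{The dimension drop for arbitrary schemes}

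For any building scheme, the marginals determine the expected number of ancestors of $L_n$ of each size. At intermediate sizes it is twice as large as for a uniform vertex, and vertices with so many ancestors are rare.

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
For $v\in T_n$ let $W(v)=\sum_u(m_n(u)+1)^{-1/2}$, summed over the ancestors of $v$, including $v$. Fix $0<\theta<2\sigma^2\kappa$, and let $Z_n=\E[\sum_{v\in T_n}\mathrm e^{\theta W(v)}]$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E[H(\nu_n)]+\theta\,\E[W(L_n)]=\E\Big[\log\frac{\mathrm e^{\theta W(L_n)}}{\nu_n(L_n)}\Big]\leq\log Z_n .
\end{equation}

We first bound $\E[W(L_n)]$ from below. The number of vertices whose subtree has size greater than $m$ increases by one at step $n$ if $L_n$ has an ancestor of size $m$. Otherwise it is unchanged. So $L_n$ has such an ancestor with probability $\sum_{j>m}(V_{n+1}(j)-V_n(j))$. In particular this sum is non-negative for $m=M:=\lfloor n/\log n\rfloor$, and for $m<M$ we get a lower bound by keeping only the terms $j\leq M$. By Lemma~\ref{lem:llt}(i) and (iv), uniformly for $j\leq M$,
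\[
V_{n+1}(j)-V_n(j)=V_n(j)\Big(\frac{u_0(n+1-j)}{u_0(n-j)\varrho(n)}-1\Big)\sim\frac{V_n(j)}n\sim d\,z(j).
\]
Therefore
\[
\E[W(L_n)]\geq(1+o(1))\,d\sum_{j\leq M}z(j)\sum_{m<j}(m+1)^{-1/2}=(2d\kappa+o(1))\log n .
\]

We now bound $Z_n$. Decomposing at the root gives
\[
Z_n=\mathrm e^{\theta/\sqrt{n+1}}\Big(1+\sum_{b<n}Q_n(b)Z_b\Big).
\]
Let $y_b=(db+1)/(dn+1)$. Counting vertices shows that $\sum_bQ_n(b)y_b\leq1$, while \eqref{eq:Q} gives
\[
\liminf_{n\to\infty}\sqrt n\sum_{b<n}Q_n(b)\big(y_b-y_b^{3/2}\big)\geq\sigma^2\kappa\int_0^1(y-y^{3/2})\,\pp(y)\,\dd y=2\sigma^2\kappa>\theta .
\]
So for all large $n$,
\[
\mathrm e^{\theta/\sqrt{n+1}}\Big((dn+1)^{-3/2}+\sum_{b<n}Q_n(b)y_b^{3/2}\Big)\leq1 ,
\]
and by induction $Z_n/(dn+1)^{3/2}$ is bounded. Now \eqref{eq:jensen} gives $\limsup\E[H(\nu_n)]/\log n\leq\frac32-2d\kappa\theta$. Let $\theta\uparrow2\sigma^2\kappa$, and note that $4d\sigma^2\kappa^2=2/\pi$.
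\end{proof}

\section{Beyond top-down schemes}

\paragraph{The role of the hypotheses.}
The exponent $\gamma$ does not hold for all building schemes. For binary trees, the couplings of $\tau_n$ and $\tau_{n+1}$ by addition of a cherry form a polytope. The support of an extreme point is an acyclic bipartite graph, so it has fewer than $\mathrm{Cat}(n)+\mathrm{Cat}(n+1)<5\,\mathrm{Cat}(n)$ edges. For such a coupling, $\nu_n$ has fewer than five atoms on average. The Markov property matters too. The erasure of \cite{CCFT26} has the same one-step couplings as the Luczak--Winkler chain, but a different scaling limit.

\paragraph{Open questions.}
The largest entropy exponent of a building scheme lies between $3(2-\sqrt3)$ and $\frac32-\frac2\pi$, and we do not know its value. We have also not treated the stable domain of attraction. There the limiting branchpoints have infinite degree, so the conservation law \eqref{eq:conservation} has no one-dimensional analogue.

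\section*{Appendix A: some integrals}

We have $\cc(y)\pp(y)=y^{1/2}(3-2y)(1-y)^{-3/2}$. Its derivative is $\frac32y^{-1/2}(1-y)^{-5/2}$, as used in Lemma~\ref{lem:pattern}, and it has the antiderivative $2y^{3/2}(1-y)^{-1/2}$. Integrating by parts, with vanishing boundary terms,
\begin{align*}
\int_0^1|\log y|\,\cc(y)\pp(y)\,\dd y&=2\int_0^1\sqrt{\frac y{1-y}}\,\dd y=\pi,\\
\int_0^1\log(3-2y)\,\cc(y)\pp(y)\,\dd y&=\int_0^1\Big(\frac9{3-2y}-3-2y\Big)\frac{\dd y}{\sqrt{y(1-y)}}=(3\sqrt3-4)\pi .
\end{align*}
Since $|\log\cc(y)|=2|\log y|-\log(3-2y)$, we get $\int_0^1|\log\cc|\,\cc\,\pp=(6-3\sqrt3)\pi=\gamma\pi$, in agreement with \cite{CCS}. Finally, $(y-y^{3/2})\pp(y)$ has the antiderivative $2(\sqrt y-1)/\sqrt{1-y}$, so its integral over $(0,1)$ is $2$.

\end{document}
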